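\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remarks}[theorem]{Remarks}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}
\title{Equality in the monotonicity of weight multiplicities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In an irreducible representation of a complex simple Lie algebra, the multiplicity of a dominant weight weakly decreases as the weight goes up in the dominance order. Berenstein and Zelevinsky determined when a weight has the same multiplicity as the highest one. We determine when any two comparable dominant weights have the same multiplicity, in every type. In simply laced types, the weights above $\mu$ with the same multiplicity as $\mu$ form an interval, whose maximum is given by a piecewise linear formula. In the other types, we give an explicit test for each step of a chain; it has four exceptional families. The same criteria decide equality in the monotonicity of Kostka-Foulkes polynomials. We also derive a saturation theorem for Levi subalgebras of semisimple rank one.
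\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with an extension of a theorem of Berenstein and Zelevinsky \cite{BZ}, who classified the weights of multiplicity $1$ in the irreducible representations $V(\lambda)$ of a complex simple Lie algebra. Writing $m_\lambda(\mu)$ for the multiplicity of $\mu$, one has the classical inequality
\begin{equation}\label{mono}
m_\lambda(\mu)\ge m_\lambda(\nu)\qquad\text{for dominant weights }\mu\le\nu\le\lambda\,.
\end{equation}
Their theorem describes the cases of equality when $\nu=\lambda$. Our goal is to describe them for every $\nu$. The common value can now be arbitrarily large, and computing it is $\#P$-complete already in type $A$ \cite{Nar}, so we look for a criterion which does not involve it.

The inequality \eqref{mono} appears in several forms:
\begin{itemize}
\item in type $A$, it is the monotonicity of Kostka numbers \cite{LV}, which has combinatorial proofs \cite{Whi,Fay};
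\item it is the specialization at $t=1$ of an inequality between affine Kazhdan-Lusztig polynomials \cite{BM};
\item it expresses the nonnegativity of branching multiplicities for Levi subalgebras of semisimple rank one.
\end{itemize}

The earlier work on equality that we know of concerns multiplicity $1$; see \cite{BZ} and its sequels \cite{DeC,JV}. The third form above gives further information. The vanishing of branching multiplicities is described up to dilation by Berenstein and Sjamaar \cite{BS}, and in type $A$ the saturation theorem of Knutson and Tao \cite{KT} removes the dilation. In general type, the saturation theorem for Levi subgroups in \cite{HKM} involves a dilation factor, so it does not decide equality for given weights. To our knowledge, the equality cases of \eqref{mono} have not been classified before.

In Section~\ref{sec:flat}, we reduce the problem to deciding when $m_\lambda(\mu)=m_\lambda(\mu+\alpha_i)$ for a simple root $\alpha_i$, in which case we call the node $i$ \emph{flat}. We then state our main result, Theorem~\ref{main}, which classifies flat nodes in all types. Up to four explicit families, a node is flat precisely when a linear inequality holds along some path starting from it in the Dynkin diagram. In Section~\ref{sec:suff}, we show that the listed nodes are flat.

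The converse requires a vector of weight $\mu$ killed by the Chevalley generator $e_i$. In Section~\ref{sec:blocks}, we reduce its construction to a packing problem, using products of such vectors in small representations and root operators which commute with $e_i$. We solve this problem in Section~\ref{sec:proof}, uniformly for long roots and type by type for short ones.

In Section~\ref{sec:formula}, we turn the classification into a closed formula in types $A$, $D$, and $E$: equality holds in \eqref{mono} if and only if $\nu\le\widehat\mu$, for an explicit weight $\widehat\mu$. A saturation theorem follows. In Section~\ref{sec:geom}, we restate the results for Kostka-Foulkes polynomials and the affine Grassmannian.

\section{Flat nodes: background, definitions, and the classification}\label{sec:flat}

\subsection{Weights and the dominance order}

Let $\mathfrak g$ be a complex simple Lie algebra with Weyl group $W$, simple roots $\alpha_i$, fundamental weights $\omega_i$, and Chevalley generators $e_i,f_i$, where $i$ runs over the set $I$ of nodes of the Dynkin diagram. We follow the numbering and the coordinates $\varepsilon_j$ of \cite{Bou}, and we regard $C_2$ as $B_2$. For a positive root $\delta$, let $f_\delta$ be a root vector of weight $-\delta$.

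For a weight $\kappa$, we set $\kappa_i:=\langle\kappa,\alpha_i^\vee\rangle$. For $\beta$ in the root lattice, $\beta[i]$ denotes the coefficient of $\alpha_i$, and $\supp\beta:=\{i\mid\beta[i]\ne0\}$. We write $\mu\le\nu$ if $\nu-\mu$ is a sum of simple roots. The following facts are standard.
\begin{enumerate}
\item[(W1)] The function $m_\lambda$ is $W$-invariant, and a dominant $\mu$ is a weight of $V(\lambda)$ if and only if $\mu\le\lambda$.
\item[(W2)] If $\langle\kappa,\delta^\vee\rangle>0$, then $f_\delta$ is injective on $V(\lambda)_\kappa$. If $\kappa_i\ge0$, then $e_i$ maps $V(\lambda)_\kappa$ onto $V(\lambda)_{\kappa+\alpha_i}$.
\item[(W3)] For $J\subseteq I$, the spaces $V(\lambda)_{\lambda-\beta}$ with $\supp\beta\subseteq J$ add up to the irreducible module of highest weight $\lambda$ for the Levi subalgebra of $J$. This module is a tensor product over the components of $J$.
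\end{enumerate}

\begin{lemma}\label{step}
Let $\mu<\nu$ be dominant, let $J$ be a component of $\supp(\nu-\mu)$, and let $\alpha_i$ be of minimal length among the simple roots of $J$. Then the dominant conjugate $\mu^{(i)}$ of $\mu+\alpha_i$ has the form $\mu+\delta$ for a positive root $\delta$, and $\mu^{(i)}\le\nu$.
\end{lemma}

This is close to Stembridge's description of the covers in the dominance order \cite{Ste}; we give a direct proof.

\begin{proof}
Consider the positive roots $\delta$ supported on $J$, of the same length as $\alpha_i$, such that $\kappa:=\mu+\delta$ is conjugate to $\mu+\alpha_i$ and $\kappa\le\nu$. Take one of maximal height, and suppose that $\kappa_l<0$. Then $(\nu-\kappa)_l>0$, so $l\in\supp(\nu-\kappa)$. As $\delta_l<0$, we get $l\in J$. The length of $\delta$ now forces $\delta_l=-1$, and hence $\mu_l=0$. Thus $s_l\kappa=\mu+s_l\delta=\kappa+\alpha_l\le\nu$, contradicting maximality.
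\end{proof}

\subsection{The definition of flat nodes}

From now on, $\mu\le\lambda$ are dominant weights, and $k_l:=(\lambda-\mu)[l]$.

\begin{definition}
The node $i$ is \emph{flat} for $(\lambda,\mu)$ if $m_\lambda(\mu)=m_\lambda(\mu+\alpha_i)$.
\end{definition}

Let $\Sigma_i(\lambda)$ be the set of weights of the kernel of $e_i$ in $V(\lambda)$. By (W2), we have $m_\lambda(\mu)\ge m_\lambda(\mu+\alpha_i)$, and $i$ is flat if and only if $\mu\notin\Sigma_i(\lambda)$. Together with (W1) and Lemma~\ref{step}, this gives \eqref{mono} and the following reduction.

\begin{proposition}\label{chain}
Given dominant weights $\mu\le\nu\le\lambda$, apply Lemma~{\rm\ref{step}} repeatedly, in any way, to obtain a chain $\mu=\kappa^0<\dots<\kappa^r=\nu$ with $\kappa^{t+1}=(\kappa^t)^{(i_t)}$. Then $m_\lambda(\mu)=m_\lambda(\nu)$ if and only if $i_t$ is flat for $(\lambda,\kappa^t)$ for every $t$.
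\end{proposition}

\subsection{The classification}

Let $[i,j]$ be the set of nodes on the path from $i$ to $j$, let $[i,j)$ and $(i,j]$ have the obvious meaning, and set $\alpha_{[i,j]}:=\sum_{l\in[i,j]}\alpha_l$. If $\alpha_i$ and $\alpha_j$ have the same length, then the path is simply laced, and we define its \emph{excess} by
\[
E_{ij}=E_{ij}(\mu):=\lambda_j-k_j-\sum_{l\in[i,j]}\mu_l\,.
\]
A node with $k_i=0$ is never flat. If $k_i>0$, then by (W3) flatness depends only on the component $J$ of $\supp(\lambda-\mu)$ containing $i$. In the cases (B)--(G) below, we assume $k_i>0$ and number the nodes of $J$ according to the type of $J$.

\begin{theorem}\label{main}
The node $i$ is flat for $(\lambda,\mu)$ if and only if $E_{ij}>0$ for some $j$ with $|\alpha_j|=|\alpha_i|$, or one of the following holds.
\begin{enumerate}
\item[(B)] $J$ has type $B_n$ with $n\ge2$, $i=n$, and $k_n$ is odd. Moreover, if $h$ is the last node of $J$ with $\lambda_h>0$, then either $h=1$, or $\mu_n=0$ and at least one of the equalities $h=2$, $k_{h-1}=1$, $k_n=1$ holds.
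\item[(C)] $J$ has type $C_3$, $i\in\{1,2\}$, $\lambda_1=\lambda_2=\mu_i=0$, and $k_i$ is odd.
\item[(F)] $J$ has type $F_4$, $i=4$, $\lambda_2=\lambda_3=\lambda_4=0$, and $(k_3,k_4)=(2,1)$.
\item[(G)] $J$ has type $G_2$, $i=1$, and $\{\lambda_1,\mu_1\}$ is $\{0,1\}$ or $\{0,3k_2-2\}$.
\end{enumerate}
\end{theorem}

The two implications are proved in Sections~\ref{sec:suff} and \ref{sec:proof}, respectively.

\section{Proof of flatness}\label{sec:suff}

\subsection{Paths with positive excess}

\begin{lemma}\label{excess}
If $E_{ij}>0$, then $i$ is flat.
\end{lemma}

\begin{proof}
Let $w:=s_j\cdots s_i$ be the product of the simple reflections along the path, and let $\gamma:=\alpha_{[i,j]}$. Then $w\alpha_i=-\gamma$, and
\[
(\lambda-w\mu)[j]=k_j+\sum_{l\in[i,j]}\mu_l<\lambda_j\,.
\]
Let $M$ be the parabolic Verma module of highest weight $\lambda$ for the subset $I\setminus\{j\}$; see \cite[Chapter~9]{Hum}. The kernel of $M\to V(\lambda)$ is $U(\mathfrak n^-)f_j^{\lambda_j+1}v_\lambda$. Hence $M$ and $V(\lambda)$ have the same weight spaces at $w\mu$ and at $w\mu-\gamma$.

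The module $M$ is free over the enveloping algebra of the opposite nilradical, which is a domain containing $f_\gamma$. So $f_\gamma$ is injective on $M$, and
\[
m_\lambda(\mu)=m_\lambda(w\mu)\le m_\lambda(w\mu-\gamma)=m_\lambda(\mu+\alpha_i)\,.\qedhere
\]
\end{proof}

\subsection{The exceptional families}

\begin{lemma}
The node $i$ is flat in the cases {\rm(B)}, {\rm(C)}, {\rm(F)}, and {\rm(G)}.
\end{lemma}

\begin{proof}
We may assume $J=I$. Suppose that $\mu\in\Sigma_i(\lambda)$.

{\bf Case (B).} As $\lambda_n\equiv\mu_n\pmod2$ and one of them vanishes, the $\varepsilon$-coordinates of $\lambda$ and $\mu$ form partitions $\bar\lambda$ and $\bar\mu$. The first has $h$ parts, and $k_l=\sum_{t\le l}(\bar\lambda_t-\bar\mu_t)$. In terms of Schur functors,
\[
V(\lambda)\subseteq S_{\bar\lambda}(\mathbb C^{2n+1})=\bigoplus_\tau S_{\bar\lambda/\tau}(\mathbb C^{2n-2})\otimes S_\tau(\mathbb C^3)\,,
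\]
where the $\mathfrak{sl}_2$ of $\alpha_n$ acts as $\mathfrak{so}_3$. For some $\tau$, the first factor has the weight $(\bar\mu_1,\dots,\bar\mu_{n-1})$, and the second contains the module of dimension $2\bar\mu_n+1$. In particular, $|\tau|-\bar\mu_n\equiv k_n\equiv1\pmod 2$.

If $h=1$, this is impossible, since $S^r\mathbb C^3$ has constituents of dimensions $2r+1,2r-3,\dots$. If $\mu_n=0$, then $S_\tau(\mathbb C^3)$ has an $\mathfrak{so}_3$-invariant, so $\tau_1\equiv\tau_2\equiv\tau_3\pmod2$. All three parts are then odd, which gives $h\ge3$ and $k_n\ge|\tau|\ge3$. The first column of $\bar\lambda/\tau$ has $h-3$ boxes. Thus any $h-1$ letters fill at most $\bar\lambda_1+\dots+\bar\lambda_{h-1}-2$ boxes in a semistandard tableau of this shape, and $k_{h-1}\ge2$. This contradicts (B).

In the remaining cases we use the following consequence of the PBW theorem. Let $\mathfrak l$ be a standard Levi subalgebra, with opposite nilradical $\mathfrak u^-$. Then every $\mathfrak l$-constituent of $V(\lambda)$ occurs in $S(\mathfrak u^-)\otimes V_{\mathfrak l}(\lambda)$.

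{\bf Case (C).} Write $\lambda=N\omega_3$, and take $\mathfrak l=\mathfrak{gl}_3$, so that $\mathfrak u^-=(S^2\mathbb C^3)^*$. The highest weights of $S(\mathfrak u^-)$ have even coordinates, so those of the $\mathfrak l$-constituents of $V(\lambda)$ have coordinates congruent to $N$ modulo $2$. Up to a permutation, $\mu=(x,x,y)$ and $\alpha_i=\varepsilon_1-\varepsilon_2$. By the interlacing rule for $\mathfrak{gl}_2\subset\mathfrak{gl}_3$, the number $x$ is the middle coordinate of such a highest weight, so $N-x$ is even. But $y\equiv N$, and therefore $k_i\equiv N-x\pmod2$ for both $i=1$ and $i=2$. This is a contradiction.

{\bf Case (F).} Take the Levi subalgebra of $\{2,3,4\}$, so that $\dim V_{\mathfrak l}(\lambda)=1$, and grade $\mathfrak u^-$ by the coefficient of $-\alpha_3$. Under the $\mathfrak{sl}_2$ of $\alpha_4$, the pieces of degrees $0$, $1$, and $2$ are $\mathbb C\oplus\mathbb C$, $\mathbb C^2$, and $S^2\mathbb C^2\oplus S^2\mathbb C^2$. Hence the piece of degree $2$ of $S(\mathfrak u^-)$ is a sum of copies of $S^2\mathbb C^2$, and has no invariants. This is a contradiction, as $k_3=2$ and $\mu_4=k_3-2k_4=0$.

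{\bf Case (G).} Take the Levi subalgebra of $\{1\}$. Then $\mathfrak u^-=S^3\mathbb C^2\oplus\mathbb C$, where the summands have degrees $1$ and $2$ in $-\alpha_2$. As one of $\lambda_1,\mu_1$ vanishes, the other is a highest weight of $S^d(S^3\mathbb C^2)$ for some $d\le k_2$. It cannot be $1$, since the covariants of a binary cubic are generated in orders $3,2,3,0$ \cite[Chapter~2]{Olv}. It cannot be $3k_2-2$ either: this would force $d=k_2$, whereas the weights $3d$ and $3d-2$ of $S^d(S^3\mathbb C^2)$ both have multiplicity $1$.
\end{proof}

\section{Blocks and packings}\label{sec:blocks}

\subsection{Definition and basic facts}

Fix a node $i$. Let $\Gamma$ be the set of positive roots $\delta\ne\alpha_i$ such that $\delta-\alpha_i$ is not a root. It contains all simple roots other than $\alpha_i$, and all long positive roots orthogonal to $\alpha_i$.

\begin{definition}
A \emph{block} is a pair $(\eta;d)$ of one of two kinds: either $\eta$ is dominant and $\eta-d\in\Sigma_i(\eta)$, or $\eta=0$ and $d\in\Gamma$. A finite family of blocks with sum $(\eta;d)$ is a \emph{packing} if $\eta_l\le\lambda_l$ and $d[l]\le k_l$ for all $l$, and $d[i]=k_i$.
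\end{definition}

Thus $\lambda_l$ copies of $\omega_l$ and $k_l$ copies of $\alpha_l$ are available, and a packing must use all the copies of $\alpha_i$.

\begin{proposition}\label{pack}
If a packing exists, then $i$ is not flat.
\end{proposition}

\begin{proof}
Under the Cartan product, $\bigoplus_\eta V(\eta)$ is a domain on which $e_i$ acts as a derivation. This gives the well-known inclusion $\Sigma_i(\eta)+\Sigma_i(\eta')\subseteq\Sigma_i(\eta+\eta')$. Apply it to the blocks of the first kind, and to the highest weight of the unused part of $\lambda$. We obtain $\kappa\in\Sigma_i(\lambda)$ such that $\kappa-\mu$ is a sum of elements of $\Gamma$.

If $\kappa\ne\mu$, then $(\kappa,\kappa-\mu)=(\mu,\kappa-\mu)+|\kappa-\mu|^2>0$, so $(\kappa,\delta)>0$ for one of the summands $\delta$. The operator $f_\delta$ commutes with $e_i$ and is injective on $V(\lambda)_\kappa$. Hence $\kappa-\delta\in\Sigma_i(\lambda)$. By induction, $\mu\in\Sigma_i(\lambda)$.
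\end{proof}

We view the Dynkin diagram as a tree rooted at $i$, and denote the parent of $p\ne i$ by $p^-$. Set
\[
d_p:=\alpha_i+2\sum_{l\in(i,p]}\alpha_l\,.
\]

\begin{lemma}\label{basic}
Assume $|\alpha_p|=|\alpha_i|$, and let $c$ be a child of $p$. The following are blocks:
\begin{enumerate}
\item $(\omega_p;d_p+\alpha_c)$, if $|\alpha_c|\le|\alpha_p|$;
\item $(0;d_p+\alpha_c+\alpha_{c'})$, if $c'$ is another child of $p$;
\item $(0;d_c)$, if $|\alpha_c|<|\alpha_p|$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $i=p_0,\dots,p_r=p$ be the path. Starting from $\omega_p$, subtract in turn $\alpha_{p_r},\dots,\alpha_{p_0}$, then $\alpha_c$, and then $\alpha_{p_r},\dots,\alpha_{p_1}$. At each step, the current weight pairs positively with the root to be subtracted. So $\kappa:=\omega_p-d_p-\alpha_c$ is a weight of $V(\omega_p)$. On the other hand, $s_{p_r}\cdots s_{p_1}(\kappa+\alpha_i)=\omega_p-\alpha_c$ is not a weight.

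(2) If $p=i$, then $\alpha_c+\alpha_i+\alpha_{c'}$ is a root and $\alpha_c+\alpha_{c'}$ is not. Otherwise, we have the root $\varepsilon_1+\varepsilon_2$ of a subdiagram of type $D$ in which $\alpha_i=\varepsilon_1-\varepsilon_2$.

(3) The subdiagram $[i,c]$ has type $B$ or $G_2$, so $d_c$ is a root, while $d_c-\alpha_i$ is twice a root.
\end{proof}

\subsection{Additional blocks in types $B_n$, $C_n$, and $F_4$}\label{sec:short}

Assume that $\alpha_i$ is short. Let $p$ and $q$ be the short and the long ends of the double bond. When they exist, let $q'$ be the other neighbor of $q$, let $c$ be the other neighbor of $p$, and let $c'$ be the other neighbor of $c$. In type $F_4$, we have $(q',q,p,c)=(1,2,3,4)$, and we write $(x_1,x_2,x_3,x_4)$ for $\sum x_l\alpha_l$.

\begin{lemma}\label{extra}
The following are blocks, whenever the nodes involved exist.
\begin{enumerate}
\item $S_1:=(\omega_p;d_p+\alpha_q)$, $S_2:=(2\omega_p;2d_p+\alpha_q)$, $Y:=(\omega_q;2d_p+2\alpha_q)$, and $Y':=(0;2d_p+2\alpha_q+\alpha_{q'})$.
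\item For $i=p$: $(0;\alpha_c+\alpha_p+\alpha_q)$, $(\omega_p;\alpha_c+2\alpha_p+\alpha_q)$, and $(0;2\alpha_c+2\alpha_p+\alpha_q)$.
\item For $i\ne p$: the pair $O$ defined as follows. In type $C_n$, it is $(\omega_q;d_p+\alpha_p+2\alpha_q)$ if $i\ne c$, and $(2\omega_q;d_p+\alpha_p+2\alpha_q)$ if $i=c$. In type $F_4$, it is $(0;(1,2,3,1))$.
\item For $i\in\{c,p\}$, with $z:=2\alpha_c+3\alpha_p+2\alpha_q$: $Z_1:=(\omega_c+\omega_q;z)$ and $Z_2:=(\omega_q;z+\alpha_{c'})$ in type $C_n$, and $Z_3:=(\omega_c;z+\alpha_{q'})$ in type $F_4$.
\item In type $F_4$: $U:=(\omega_2;(1,4,5,2))$ and $U':=(2\omega_1;(3,4,5,2))$ if $i=3$; $U:=(\omega_2;(1,2,2,1))$ and $U':=(2\omega_1;(3,4,6,3))$ if $i=4$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider first the pairs $(0;d)$. The root $d$ is long and orthogonal to $\alpha_i$, or is covered by Lemma~\ref{basic}(2), or equals $(1,2,3,1)$. In the last case, $d-\alpha_4$ is not a root.

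For the other pairs, we check that $\kappa:=\eta-d$ satisfies $m_\eta(\kappa)>m_\eta(\kappa+\alpha_i)$. By (W3), we may work in the subdiagram $\supp d$. In the first six rows below, this subdiagram is $[i,q]$, of type $C_m$, with $\alpha_i=\varepsilon_1-\varepsilon_2$, $\alpha_q=2\varepsilon_m$, and $d_p=\varepsilon_1+\varepsilon_2-2\varepsilon_m$. In type $F_4$, we give the short roots length $1$; then $\kappa\perp\alpha_i$, and the weights of each squared length $1,2,3,4$ form a single orbit.
\[
\begin{array}{l|c|c|c|c|c}
\text{block}&\text{type}&\eta&\kappa&m_\eta(\kappa)&m_\eta(\kappa+\alpha_i)\\\hline
S_1&C_2&\omega_1&-\varepsilon_2&1&0\\
S_1&C_m,\ m\ge3&\omega_{m-1}&\varepsilon_3+\dots+\varepsilon_{m-1}&2&1\\
S_2&C_m&2\omega_{m-1}&2(\varepsilon_3+\dots+\varepsilon_m)&2&1\\
Y&C_m&\omega_m&\omega_m-2\varepsilon_1-2\varepsilon_2&1&0\\
O&C_m,\ m\ge4&\omega_m&\varepsilon_3+\dots+\varepsilon_{m-2}&2&1\\
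O&C_3&2\omega_3&\varepsilon_1+\varepsilon_3&2&1\\
\text{in (2)}&C_3&\omega_2&0&2&1\\
Z_1&C_3&\omega_1+\omega_3&0&4&3\\
Z_2&C_4&\omega_4&0&2&1\\
Z_3&F_4&\omega_4&0&2&1\\
U&F_4&\omega_2&|\kappa|^2=3&4&3\\
U'&F_4&2\omega_1&|\kappa|^2=1&9&8
\end{array}
\]
By (W1) and (W3), the row for $S_2$ reduces to the adjoint representation of type $C_2$. The other rows are read off from the following standard identities of characters:
\begin{align*}
C_m:&\quad V(\omega_j)=\Lambda^j\mathbb C^{2m}-\Lambda^{j-2}\mathbb C^{2m};\\
C_3:&\quad V(\omega_1+\omega_3)=V(\omega_1)\otimes V(\omega_3)-V(\omega_2),\qquad V(2\omega_3)=S^2V(\omega_3)-V(2\omega_1);\\
F_4:&\quad V(\omega_2)=\Lambda^2\mathfrak g-\mathfrak g,\qquad V(2\omega_1)=S^2\mathfrak g-S^2V(\omega_4)+V(\omega_4).
\end{align*}
In type $F_4$, the weights of $V(\omega_4)$ are the short roots, and $0$ with multiplicity $2$.
\end{proof}

\section{Proof of the classification}\label{sec:proof}

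It remains to show that a node not listed in Theorem~\ref{main} is not flat. By (W3), we may assume that $k_l\ge1$ for all $l\in I$. We assume that all $E_{ij}\le0$ and that none of (B)--(G) holds, and we construct a packing.

\subsection{Simply laced types and long roots}\label{sec:walk}

With the convention $k_{i^-}=0$, define for any node $p$
\[
M_p:=\sum_{l\in[i,p)}\mu_l\,,\qquad a_p:=k_p-k_{p^-}-M_p\,,\qquad g_p:=k_{p^-}+\mu_p+2M_p\ge0\,.
\]
Assume $|\alpha_p|=|\alpha_i|$, and let $D_p:=-\sum_c\langle\alpha_c,\alpha_p^\vee\rangle k_c$, summed over the children of $p$. From $\mu_p=\lambda_p-2k_p+k_{p^-}+D_p$, we get
\begin{equation}\label{cap}
D_p-a_p=-E_{ip}\ge0\,,\qquad \lambda_p+D_p=2a_p+g_p\,,
\end{equation}
and, for any child $c$,
\begin{equation}\label{child}
a_p-a_c=\lambda_p+D_p-k_c\,,\qquad a_p+a_c=k_c-g_p\,.
\end{equation}

We build the packing by walking away from $i$. If $a_p>0$, a \emph{partial packing at $p$} is a family of blocks with the following properties:
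\begin{itemize}
\item after adding $(0;a_pd_p)$, its sum satisfies the conditions for a packing, and leaves $g_{p^-}$ copies of $\alpha_p$ unused if $p\ne i$;
\item it uses no $\omega_p$, and no $\omega_l$ or $\alpha_l$ with $l$ a proper descendant of $p$.
\end{itemize}
So $a_p$ copies of $d_p$ remain to be placed in blocks. The empty family is a partial packing at $i$.

\begin{lemma}\label{walk}
Consider a partial packing at $p$, where $|\alpha_p|=|\alpha_i|$ and $p$ has no longer child. Then it extends to a packing, or to a partial packing at a child of the same length.
\end{lemma}

\begin{proof}
{\bf Case 1:} $a_c>0$ for some child $c$. Add $\lambda_p$ blocks $(\omega_p;d_p+\alpha_c)$, and $k_{c'}$ blocks $(0;d_p+\alpha_c+\alpha_{c'})$ for every other child $c'$. By \eqref{child}, these are $a_p-a_c$ blocks. Together with $a_cd_c$, they account for $a_p$ copies of $d_p$ and $a_p+a_c=k_c-g_p$ copies of $\alpha_c$. Thus we have a partial packing at $c$. If $\alpha_c$ is shorter than $\alpha_p$, we complete it by $a_c$ blocks $(0;d_c)$.

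{\bf Case 2:} $a_c\le0$ for all children $c$. Form one pile of $\lambda_p$ copies of $\omega_p$, and one pile of $k_c$ copies of $\alpha_c$ for each child $c$. By \eqref{cap} and \eqref{child}, there are at least $2a_p$ items in all, and at least $a_p$ outside any given pile. So we can select $2a_p$ items with at most $a_p$ from each pile. List them pile by pile, and pair the $t$-th with the $(t+a_p)$-th. Each pair comes from two different piles, so it forms a block with one copy of $d_p$, by Lemma~\ref{basic}. This completes the packing.
\end{proof}

Iterating the lemma proves Theorem~\ref{main} if $\mathfrak g$ is simply laced or $\alpha_i$ is long. If $\alpha_i$ is short, we are left with a partial packing at the short end $p$ of the multiple bond.

\subsection{Crossing a double bond}

Until Section~\ref{sec:G}, we use the notation of Section~\ref{sec:short}, and set
\[
a:=a_p\,,\qquad g:=g_p\,,\qquad L:=\lambda_p\,,\qquad v:=k_q\,,\qquad N:=\lambda_q+k_{q'}=\mu_q+2v-k_p\,,
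\]
where $k_{q'}=0$ if $q'$ does not exist. The $N$ available copies of $\omega_q$ and $\alpha_{q'}$ are called \emph{tokens}.

Let $\mathcal S(\sigma,y)$ be a family consisting of $\lfloor\sigma/2\rfloor$ blocks $S_2$, one block $S_1$ if $\sigma$ is odd, and $y$ blocks equal to $Y$ or $Y'$. It uses $\sigma$ copies of $\omega_p$, $\sigma+2y$ copies of $d_p$, $\lceil\sigma/2\rceil+2y$ copies of $\alpha_q$, and $y$ tokens. We always choose its tokens last, so that only the number of remaining tokens matters.

Assume first that $q$ is the only child of $p$. Then \eqref{cap} gives
\begin{equation}\label{bond}
2v\ge a\,,\qquad L+2v=2a+g\,,\qquad N\ge a-L+M_p\,.
\end{equation}

\begin{lemma}\label{parity}
In this situation the packing can be completed, except possibly when $a$ is odd, $a>L$, and either $L=0$ or $g=0$.
\end{lemma}

\begin{proof}
If $a\le L$, use $\mathcal S(a,0)$. Otherwise, choose $\sigma\in\{L,L-1\}$ with the parity of $a$; we have $\sigma\ge0$ unless $L=0$ and $a$ is odd. Use $\mathcal S(\sigma,y)$ with $y=(a-\sigma)/2\le a-L\le N$. It needs $a-\lfloor\sigma/2\rfloor$ copies of $\alpha_q$, which are available if and only if $L-2\lfloor\sigma/2\rfloor\le g$. The left side lies in $\{0,1,2\}$ and has the parity of $g$. It equals $2$ only if $L$ is even and $a$ is odd. So the inequality can only fail if $g=0$ and $a$ is odd.
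\end{proof}

\subsection{Type $B_n$}

Here $i=p=n$, $a=k_n$, and $g=\mu_n$. In the cases left by Lemma~\ref{parity}, $L$ is even, so $\lambda$ is given by a partition with $h$ parts, and $k_h\ge\dots\ge k_n$. Let $\varpi:=\varepsilon_1+\dots+\varepsilon_h$. Then $\lambda-\varpi$ is dominant, and $V(\varpi)=\Lambda^h\mathbb C^{2n+1}$. Let $x_0,x_{\pm1},\dots,x_{\pm n}$ be a weight basis of $\mathbb C^{2n+1}$.

{\bf Case 1:} $\mu_n>0$. Then $L=0$, $v\ge a+1$, and $N\ge2v-a\ge a+2$. As (B) fails, $2\le h<n$. The vector $x_1\wedge\dots\wedge x_{h-2}\wedge x_n\wedge x_0$ is killed by $e_n$, and gives the block
\[
(\varpi;\ \alpha_{h-1}+2\alpha_h+\dots+2\alpha_{n-1}+\alpha_n)\,.
\]
It is available and uses two tokens. Together with $\mathcal S(0,(a-1)/2)$, it forms a packing.

{\bf Case 2:} $\mu_n=0$. Then $v=a-L/2$ and $N\ge a-L$. As (B) fails, $h\ge3$, $k_{h-1}\ge2$, and $k_n\ge3$. The vector $x_1\wedge\dots\wedge x_{h-3}\wedge x_n\wedge x_0\wedge x_{-n}$ gives the available block
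\[
(\varpi;\ \alpha_{h-2}+2\alpha_{h-1}+3\alpha_h+\dots+3\alpha_n)\,.
\]
If $h<n$, then $L=0$, the block uses three tokens, and we add $\mathcal S(0,(a-3)/2)$. If $h=n$, then $\varpi=2\omega_n$, the block uses one token, and we add $\mathcal S(L-2,(a-L-1)/2)$. In both cases, we use exactly $v$ copies of $\alpha_q$ and at most $a-L$ tokens.

\subsection{Types $C_n$ and $F_4$, with $i\ne p$}

Here $g\ge k_{p^-}>0$, so Lemma~\ref{parity} leaves only the case where $L=0$ and $a$ is odd. Then $g$ is even, and $v\ge a+1$. The family $\mathcal S(0,(a-1)/2)$ leaves one copy of $d_p$ to be placed. It also leaves at least two copies of $\alpha_q$, at least $1+M_p$ tokens, and $g_{p^-}$ spare copies of $\alpha_p$.

{\bf Case 1:} $i\ne c$ or $\mu_i>0$. Then $g_{p^-}\ge1$, and $M_p\ge1$ if $i=c$. The block $O$ completes the packing.

{\bf Case 2:} $i=c$, $\mu_i=0$, and $a<k_i$. The first step of the walk produced a block $(\omega_c;\alpha_c+\alpha_p)$ or $(0;\alpha_{c'}+\alpha_c+\alpha_p)$. Adding $d_p+2\alpha_q$ and one token to it turns it into $Z_1$, $Z_2$, or $Z_3$. This completes the packing.

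{\bf Case 3:} $i=c$, $\mu_i=0$, and $a=k_i$. By \eqref{child}, $\lambda_c=0$, the node $c$ is an end of the diagram, and $k_p=2a$. In type $C_n$ this is (C), so we are in type $F_4$.

If $\lambda_2>0$, then $N\ge\max(a,2)\ge2+(a-1)/2$, and the block $U$ completes the packing. If $\lambda_2=0$, then $a\ge3$, since (F) fails. We then use $U'$ and $\mathcal S(0,(a-3)/2)$ instead. They need $a+1\le v$ copies of $\alpha_2$, $(a+3)/2\le N=k_1$ copies of $\alpha_1$, and two copies of $\omega_1$. The latter are available: we have $g\ge a+1$, so $2v\ge3a+1$, and
\[
\lambda_1\ge2k_1-v\ge2(2v-2a)-v\ge(a+3)/2\,.
\]

\subsection{Types $C_n$ and $F_4$, with $i=p$}

Now $p$ has the two children $c$ and $q$. With $u:=k_c\ge1$, we have $a=k_i$, $g=\mu_i$, and
\[
u+2v\ge a\,,\qquad L+u+2v=2a+g\,,\qquad N\ge a-L-u\,.
\]
Let $X$ be the block $(\omega_p;\alpha_p+\alpha_c)$. By Lemma~\ref{extra}(2), any copy of $\omega_p$ used in $\mathcal S(\sigma,y)$ may be traded for a copy of $\alpha_c$. We allow such trades below.

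{\bf Case 1:} $L+2v<a$, that is, $a_c>0$. By \eqref{child}, $L$ blocks $X$ and $v$ blocks $(0;2\alpha_c+2\alpha_p+\alpha_q)$ form a partial packing at $c$. Repeated use of Lemma~\ref{walk} completes it.

{\bf Case 2:} $L+2v\ge a$ and $L+u\ge a$. Let $x:=\max(0,a-2v)$. Then $x\le\min(L,u)$ and $a+x\le L+u$. Hence $x$ blocks $X$ and $\mathcal S(a-x,0)$ form a packing.

{\bf Case 3:} $b:=a-L-u>0$. The proof of Lemma~\ref{parity} applies with $L+u>0$ in place of $L$. It leaves the case where $g=0$ and $a$ is odd. Then $L+u$ is even, $b$ is odd, $v=b+(L+u)/2$, and $N\ge b$. Each family below uses exactly $a$ copies of $\alpha_p$, exactly $v$ copies of $\alpha_q$, and at most $b$ tokens.
\begin{itemize}
\item If $L>0$, use $X$ and $\mathcal S(L+u-2,(b+1)/2)$.
\item If $L=0$, and either $\lambda_c>0$ or $c'$ exists, then one of $Z_1,Z_2,Z_3$ is available. Use it with $\mathcal S(u-2,(b-1)/2)$.
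\item Otherwise, since (C) fails, we are in type $F_4$ with $\lambda_3=\lambda_4=0$. As $\mu_4=b-u\ge0$, we have $b\ge u+1\ge3$. Use $\mathcal S(u-2,(b-3)/2)$, together with $U$ if $\lambda_2>0$, and with $U'$ if $\lambda_2=0$. In the latter case $U'$ is available, because $k_1=N\ge b\ge3$ and $\lambda_1\ge2k_1-v\ge b-u/2\ge2$.
\end{itemize}

\subsection{Type $G_2$}\label{sec:G}

Here $i=1$. We use the blocks
\begin{gather*}
T_\sigma:=(\sigma\omega_1;\sigma\alpha_1+\alpha_2)\ \ (\sigma=1,2,3)\,,\qquad Z:=(2\omega_1;4\alpha_1+2\alpha_2)\,,\\
Y:=(\omega_2;2\alpha_1+2\alpha_2)\,,\qquad \Theta:=(0;3\alpha_1+2\alpha_2)\,.
\end{gather*}
Indeed, the identity $V(\sigma\omega_1)=S^\sigma\mathbb C^7-S^{\sigma-2}\mathbb C^7$ shows that the multiplicities to be compared are $\sigma>\sigma-1$ for $T_\sigma$, and $3>2$ for $Z$. The block $Y$ comes from $e_1\in\mathfrak g$, and $\Theta$ from the highest root, which is orthogonal to $\alpha_1$.

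Let $L:=\lambda_1$ and $b:=k_1-L$. Then $3k_2=\mu_1+L+2b$, and $E_{11}\le0$ means that $k_1\le3k_2$. If $b\le0$, then $\lceil k_1/3\rceil$ blocks $T_\sigma$ form a packing. Assume $b>0$. Each family in the following table uses at most $L_0$ copies of $\omega_1$, exactly $L_0+b_0$ copies of $\alpha_1$, and exactly $(R+L_0+2b_0)/3$ copies of $\alpha_2$.
\[
\begin{array}{c|c|c||c|c|c||c|c|c}
(L_0,b_0)&\text{blocks}&R&(L_0,b_0)&\text{blocks}&R&(L_0,b_0)&\text{blocks}&R\\\hline
(0,0)&\text{none}&0&(3,2)&T_2,\Theta&2&(0,2)&Y&2\\
(1,0)&T_1&2&(2,1)&\Theta&2&(1,1)&Y&3\\
(2,0)&T_2&1&(3,1)&Z&1&(0,4)&Y,Y&4\\
(1,2)&\Theta&1&(4,1)&T_2,\Theta&3&&&\\
(2,2)&Z&0&(4,4)&Z,Z&0&&&
\end{array}
\]
Suppose that $L-L_0$ and $b-b_0$ lie in $3\mathbb Z_{\ge0}$, and add $(L-L_0)/3$ blocks $T_3$ and $(b-b_0)/3$ blocks $\Theta$. The result uses $k_1$ copies of $\alpha_1$ and $(R+L+2b)/3$ copies of $\alpha_2$. Thus $R\equiv\mu_1\pmod3$, and we need $R\le\mu_1$, which is automatic if $R\le2$.

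We use the families containing $Y$ only when $L=L_0$. Then $\mu_1\ge R\ge2$, and $3\lambda_2\ge6k_2-3k_1=2\mu_1+b-L\ge4$, so two copies of $\omega_2$ are available.

The table gives a packing unless $b\equiv1\pmod3$ and one of the following holds:
\[
(L,b)=(0,1)\,,\qquad(L,\mu_1)=(0,1)\,,\qquad(L,\mu_1)=(1,0)\,,\qquad(b,\mu_1)=(1,0)\,.
\]
These are the four cases of (G). The proof of Theorem~\ref{main} is complete.\qed

\section{A closed formula in simply laced types}\label{sec:formula}

In this section, $\mathfrak g$ has type $A$, $D$, or $E$.

\subsection{The largest weight with a given multiplicity}

\begin{theorem}\label{formula}
For dominant weights $\mu\le\lambda$, the weight
\[
\widehat\mu:=\mu+\sum_{i,j\in I}\max\Big(0,\ \lambda_j-k_j-\sum_{l\in[i,j]}\mu_l\Big)\,\alpha_{[i,j]}
\]
is dominant. A dominant weight $\nu\ge\mu$ satisfies $m_\lambda(\nu)=m_\lambda(\mu)$ if and only if $\nu\le\widehat\mu$.
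\end{theorem}

We first describe the set of flat nodes. Let $\partial[i,j]$ be the set of nodes outside $[i,j]$ which are adjacent to it. Expressing each $\mu_l$ in terms of $\lambda$ and the $k_l$ gives
\begin{equation}\label{cut}
E_{ij}=k_i-\sum_{l\in\partial[i,j]}k_l-\sum_{l\in[i,j)}\lambda_l\,.
\end{equation}

\begin{lemma}\label{paths}\hfill
\begin{enumerate}
\item If $E_{ij}\ge0$, then $k_l$ weakly increases along the path from $i$ to $j$, and $k_i\ge k_l$ for $l\in\partial[i,j]$. If $E_{ij}>0$, these inequalities are strict.
\item If $E_{ij}\ge0$ and $E_{ij'}>0$, then $j=j'$.
\item Each component of the set $F$ of flat nodes is a path $i_1,\dots,i_r$ with $E_{i_ti_r}>0$ for all $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $\mu$ is dominant, $E_{pj}\ge E_{ij}$ for $p\in[i,j]$. The node preceding $p$ lies in $\partial[p,j]$, so (1) follows from \eqref{cut}. If $j\ne j'$, then one of the paths $[i,j]$, $[i,j']$ meets the boundary of the other, and (1) gives incompatible inequalities at that node. This proves (2).

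For (3), note that by Theorem~\ref{main}, $F$ is the union of the paths $[i,j]$ with $E_{ij}>0$. Take a maximal one, and suppose that a flat node $l\in\partial[i,j]$ is adjacent to $p\in[i,j]$. Choose $j'$ with $E_{lj'}>0$. Since $k_p\ge k_i>k_l$, we have $p\notin\partial[l,j']$. Hence $p\in[l,j']$, and $j'=j$ by (2) applied at $p$. By maximality, $p\ne i$. The node $p'$ preceding $p$ in $[i,j]$ then lies in $\partial[l,j]$, so $k_l>k_{p'}\ge k_i$. This is a contradiction, so $[i,j]$ is a component of $F$.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{formula}}]
Let $F$ be the set of flat nodes for $(\lambda,\mu)$. On each component $i_1,\dots,i_r$ of $F$, write $E_t:=E_{i_ti_r}$. For $\kappa=\mu+\sum_{l\in F}b_l\alpha_l$, formula \eqref{cut} gives
\begin{equation}\label{shift}
E_t(\kappa)=E_t(\mu)-b_{i_t}+b_{i_{t-1}}\qquad(b_{i_0}:=0)\,.
\end{equation}
By Lemma~\ref{paths}, the weight $\widehat\mu$ corresponds to $b_{i_t}=E_1(\mu)+\dots+E_t(\mu)$. So it is the unique such $\kappa$ with all $E_t(\kappa)=0$, and any such $\kappa$ with all $E_t(\kappa)\ge0$ satisfies $\kappa\le\widehat\mu$.

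Let $\nu\ge\mu$ be dominant with $m_\lambda(\nu)=m_\lambda(\mu)$. By \eqref{mono} and Lemma~\ref{step}, if $\kappa$ is dominant and $\mu\le\kappa\le\nu$, then every node of $\supp(\nu-\kappa)$ is flat for $(\lambda,\kappa)$. In particular, $\supp(\nu-\mu)\subseteq F$.

We claim that all $E_t$ stay nonnegative along a chain as in Proposition~\ref{chain}. A step from $\kappa$ adds a root supported in $\supp(\nu-\kappa)\subseteq F$, hence of the form $\alpha_{i_s}+\dots+\alpha_{i_t}$ with $s\le t$. By \eqref{shift}, only $E_s$ decreases, and it decreases by $1$. The node $i_s$ is flat for $(\lambda,\kappa)$, and $E_s(\kappa)\ge0$ by induction. So $E_s(\kappa)>0$, by Theorem~\ref{main} and Lemma~\ref{paths}(2). This proves the claim, and hence $\nu\le\widehat\mu$.

Now take $\nu$ maximal among the weights just considered. It has no flat node, so all $E_t(\nu)\le0$, and $\nu=\widehat\mu$. Thus $\widehat\mu$ is dominant and has the same multiplicity as $\mu$. By \eqref{mono}, so does every dominant weight between them.
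\end{proof}

\begin{example}
Take $\lambda=(8,2,2,0)$ and $\mu=(3,3,3,3)$ in type $A_3$. Then $\lambda=6\omega_1+2\omega_3$ and $(k_1,k_2,k_3)=(5,4,3)$. The positive excesses are $E_{11}=E_{21}=E_{31}=1$, so
\[
\widehat\mu=\mu+3\alpha_1+2\alpha_2+\alpha_3=(6,2,2,2)\,.
\]
The Kostka number $K_{\lambda,\nu}$ equals $6$ on the interval $[\mu,\widehat\mu]$, and is smaller for every other partition $\nu\ge\mu$.
\end{example}

\begin{remarks}
(1) Theorem~\ref{formula} decides equality in \eqref{mono} in time polynomial in the rank and in the binary length of the weights.

(2) The simply laced case of \cite{BZ} follows. If $\supp(\lambda-\mu)=I$ and $m_\lambda(\mu)=1$, then $\widehat\mu=\lambda$. So $F=I$ is a path $i_1,\dots,i_r$, and $E_{i_1i_r}(\lambda)=0$. This means that $\mathfrak g$ has type $A$ and $\lambda$ is a multiple of $\omega_{i_r}$.
\end{remarks}

\subsection{Dilation and saturation}

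Kapovich and Millson conjectured that tensor product multiplicities are saturated in simply laced types \cite{KM}. Part (2) below is the corresponding statement for branching to a Levi subalgebra of semisimple rank one. In type $A$, it also follows from \cite{KT}.

\begin{corollary}
Let $N$ be a positive integer.
\begin{enumerate}
\item For dominant $\mu\le\nu\le\lambda$, we have $m_\lambda(\mu)=m_\lambda(\nu)$ if and only if $m_{N\lambda}(N\mu)=m_{N\lambda}(N\nu)$.
\item Let $\kappa$ be any weight with $\lambda-\kappa$ in the root lattice. If $N\kappa\in\Sigma_i(N\lambda)$, then $\kappa\in\Sigma_i(\lambda)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (1) holds because $\widehat\mu$ is homogeneous of degree one in $(\lambda,\mu)$. In (2), we have $\kappa_i\ge0$, and $\kappa$ is a weight of $V(\lambda)$ by (W1). Suppose that $m_\lambda(\kappa)=m_\lambda(\kappa+\alpha_i)$. The weight $\kappa$ lies on the string from $\kappa+\alpha_i$ to $s_i(\kappa+\alpha_i)$, so its dominant conjugate is below that of $\kappa+\alpha_i$. By (1), $m_{N\lambda}(N\kappa)=m_{N\lambda}(N\kappa+N\alpha_i)$. By (W2), the multiplicity of $N\kappa+\alpha_i$ is the same, so $N\kappa\notin\Sigma_i(N\lambda)$.
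\end{proof}

Both parts fail in type $B_2$. For instance, the node $2$ is flat for $(N\omega_1,0)$ precisely when $N$ is odd.

\section{Geometric interpretation}\label{sec:geom}

Let $\mathfrak g$ again have arbitrary type, and let $K_{\lambda,\mu}(t)$ be Lusztig's $t$-analogue of $m_\lambda(\mu)$, the Kostka-Foulkes polynomial. By \cite{Lus,Kat},
\[
P_{\mu,\lambda}(t):=t^{\langle\lambda-\mu,\rho^\vee\rangle}K_{\lambda,\mu}(t^{-1})
\]
is an affine Kazhdan-Lusztig polynomial, and $P_{\mu,\lambda}(1)=m_\lambda(\mu)$. It records the local intersection cohomology of the Schubert variety $\overline{Gr^\lambda}$ along the stratum $Gr^\mu$, in the affine Grassmannian of the Langlands dual group. By \cite[Corollary~3.7]{BM}, the difference $P_{\mu,\lambda}-P_{\nu,\lambda}$ has nonnegative coefficients for dominant $\mu\le\nu\le\lambda$. It therefore vanishes if and only if it vanishes at $t=1$.

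\begin{corollary}
For dominant weights $\mu\le\nu\le\lambda$, the following are equivalent:
\begin{enumerate}
\item $K_{\lambda,\mu}(t)=t^{\langle\nu-\mu,\rho^\vee\rangle}K_{\lambda,\nu}(t)$;
\item the rational intersection cohomology complex of $\overline{Gr^\lambda}$ has isomorphic stalks along $Gr^\mu$ and $Gr^\nu$;
\item each step of a chain from $\mu$ to $\nu$, as in Proposition~{\rm\ref{chain}}, satisfies the criterion of Theorem~{\rm\ref{main}}.
\end{enumerate}
In simply laced types, they are also equivalent to $\nu\le\widehat\mu$.
\end{corollary}

\begin{thebibliography}{99}
\bibitem{BS} A.~Berenstein and R.~Sjamaar, Coadjoint orbits, moment polytopes, and the Hilbert-Mumford criterion, \emph{J. Amer. Math. Soc.} 13 (2000), 433--466.
\bibitem{BZ} A.~Berenstein and A.~Zelevinsky, When is the multiplicity of a weight equal to 1?, \emph{Funct. Anal. Appl.} 24 (1990), 259--269.
\bibitem{Bou} N.~Bourbaki, \emph{Groupes et alg\`ebres de Lie, Chapitres IV--VI}, Hermann, 1968.
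\bibitem{BM} T.~Braden and R.~MacPherson, From moment graphs to intersection cohomology, \emph{Math. Ann.} 321 (2001), 533--551.
\bibitem{DeC} R.~C.~DeCoste, The multiplicity of weights in nonprimitive pairs of weights, arXiv:0708.1757.
\bibitem{Fay} M.~Fayers, A note on Kostka numbers, arXiv:1903.12499.
\bibitem{HKM} T.~Haines, M.~Kapovich, and J.~Millson, Ideal triangles in Euclidean buildings and branching to Levi subgroups, \emph{J. Algebra} 361 (2012), 41--78.
\bibitem{Hum} J.~E.~Humphreys, \emph{Representations of Semisimple Lie Algebras in the BGG Category $\mathcal O$}, Amer. Math. Soc., 2008.
\bibitem{JV} J.~Janopaul-Naylor and C.~R.~Vinroot, Kostka multiplicity one for multipartitions, arXiv:1506.07022.
\bibitem{KM} M.~Kapovich and J.~Millson, Structure of the tensor product semigroup, \emph{Asian J. Math.} 10 (2006), 493--540.
\bibitem{Kat} S.~Kato, Spherical functions and a $q$-analogue of Kostant's weight multiplicity formula, \emph{Invent. Math.} 66 (1982), 461--468.
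\bibitem{KT} A.~Knutson and T.~Tao, The honeycomb model of $GL_n(\mathbb C)$ tensor products I, \emph{J. Amer. Math. Soc.} 12 (1999), 1055--1090.
\bibitem{LV} R.~A.~Liebler and M.~R.~Vitale, Ordering the partition characters of the symmetric group, \emph{J. Algebra} 25 (1973), 487--489.
\bibitem{Lus} G.~Lusztig, Singularities, character formulas, and a $q$-analog of weight multiplicities, \emph{Ast\'erisque} 101--102 (1983), 208--229.
\bibitem{Nar} H.~Narayanan, On the complexity of computing Kostka numbers and Littlewood-Richardson coefficients, \emph{J. Algebraic Combin.} 24 (2006), 347--354.
\bibitem{Olv} P.~J.~Olver, \emph{Classical Invariant Theory}, Cambridge Univ. Press, 1999.
\bibitem{Ste} J.~R.~Stembridge, The partial order of dominant weights, \emph{Adv. Math.} 136 (1998), 340--364.
\bibitem{Whi} D.~E.~White, Monotonicity and unimodality of the pattern inventory, \emph{Adv. Math.} 38 (1980), 101--108.
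\end{thebibliography}

\end{document}
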